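\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\Q}{{\mathbf Q}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Kb}{{\overline{K}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Specializations of generalized Laguerre polynomials]
      {Specializations of generalized Laguerre\\ polynomials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fix a number field $K$ and an integer $n\ge5$. Hajir and Wong proved that,
with finitely many exceptions $\alpha\in K$, the generalized Laguerre
polynomial $L_n^{(\alpha)}(x)$ has Galois group $A_n$ or $S_n$ over $K$, and
$S_n$ if $n\ge10$. We give a short proof of their theorem, including its
version for finitely generated rings. Ree's inequality, applied to three of
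the inertia classes, bounds the genus of all the intermediate curves at once.
No classification of subgroups, case analysis in small degree, or machine
computation is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a number field $K$ and a polynomial $\lambda(x,t)\in K[x,t]$ that is
irreducible over $K(t)$. By Hilbert's theorem, infinitely many substitutions
$t=\alpha\in K$ preserve its Galois group. For a particular family one may
hope that the group drops only finitely often. A classical test case is the
generalized Laguerre polynomial
\begin{equation}\label{lag}
L_n^{(t)}(x)=\sum_{j=0}^n c_jx^j,
\qquad
c_j=(-1)^j\binom nj\prod_{i=j+1}^n(t+i).
\end{equation}
Schur \cite{schur} found that $L_n^{(0)}(x)$ has group $S_n$ over $\Q$. For a
fixed rational $\alpha$ other than a negative integer, and for $n$ large,
Filaseta and Lam \cite{fl} proved that $L_n^{(\alpha)}(x)$ is irreducible,
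and Hajir \cite{hajir} that its group contains $A_n$. The complementary
problem, in which $n$ is fixed and $\alpha$ varies, is the subject of the
main theorem of Hajir and Wong \cite[Theorem 1]{hw}. Our purpose is to give a
simpler proof of it.

\begin{thm}[Hajir--Wong]\label{thm:main}
Let $K$ be a number field and $n\ge5$ an integer.

{\rm (a)} Outside a finite set of $\alpha\in K$, the polynomial
$L_n^{(\alpha)}(x)$ is irreducible over $K$ and its Galois group over $K$
contains $A_n$. If $n\ge10$, the group is $S_n$ outside a finite set of
$\alpha\in K$.

{\rm (b)} If $n\ge6$ and $R\subset K$ is a finitely generated ring, the group
is $S_n$ outside a finite set of $\alpha\in R$.
\end{thm}

\begin{remark}
The bounds $5$, $10$ and $6$ are best possible \cite[Remark 1]{hw}. Like the
original proof, ours rests on the theorems of Faltings and Siegel and is not
effective.
\end{remark}

Each subgroup $H\subset S_n$ determines an intermediate curve $X_H$ of the
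Galois cover of the $t$-line attached to $L_n^{(t)}(x)$. The substance of the
theorem is that $X_H$ has genus at least $2$ unless $H\supset A_n$. Hajir and
Wong estimate the genus separately for the intransitive, imprimitive and
primitive maximal subgroups. They use Bochert's bound, tables of primitive
groups, the maximal subgroups of $A_6,\dots,A_9$, and a computer calculation
for $n=5$. They then recover the Galois group from a family of auxiliary
polynomials and a theorem of Jordan.

An analogue for certain Jacobi polynomials was obtained by Cullinan, Hajir
and Sell \cite{chs}. Quotients of small genus of general $S_n$-covers have
since been studied by Guralnick and Shareshian \cite{gs}, Neftin and Zieve
\cite{nz}, and Monderer and Neftin \cite{mn}, leading to a classification for
large $n$. Kadets and Neftin \cite{kn} treat specializations at algebraic
points for covers with many branch points. These results reach much further
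than Theorem \ref{thm:main}, and they require much more group theory.

We use just two properties of the Laguerre family:
\begin{itemize}
\item[(i)] for $2\le k\le n$, inertia above $t=-k$ is generated by a
$k$-cycle;
\item[(ii)] inertia above $t=\infty$ is non-trivial.
\end{itemize}
Property (i) is also the starting point of \cite{hw}. The difference lies in
how it is used. For a cover of the line of degree $N$, twice the genus is the
total ramification minus $2N-2$. Now $S_n$ is generated by a transposition
and an $(n-1)$-cycle whose product is an $n$-cycle. An inequality of Ree
\cite{ree} therefore shows that the three points $t=-2,\,1-n,\,-n$ already
contribute at least $2N-2$ to the ramification of $X_H$, whatever $H$ may be.
If $H\not\supset A_n$, then $t=-3$ contributes at least $2$ more and
$t=\infty$ at least $1$ more. So the genus is at least $3/2$, and hence at
least $2$.

Ree's inequality and its linear form, due to Scott \cite{scott}, are familiar
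tools in the study of monodromy groups. Our contribution is to apply the
inequality to this auxiliary triple, which is not a system of branch cycles
for the Laguerre cover.

Section \ref{sec:points} recalls the passage from specializations to rational
points. Section \ref{sec:genus} contains the genus inequality. In section
\ref{sec:laguerre} we verify (i) and (ii) and prove Theorem \ref{thm:main}.
Section \ref{sec:simple}, which is not needed for that proof, applies the
same idea to simply branched covers. No result of \cite{hw} is
used.\footnote{We do not treat the independent statement \cite[Theorem 2]{hw}
on the modular polynomials $\Phi_n$. For composite $n$ it needs a further
hypothesis: if $n$ is even and $E/K$ has a rational point of order $2$, the
cyclic subgroups of order $n$ containing that point give a proper factor of
$\Phi_n(x,j(E))$ over $K$, and there are infinitely many such $j(E)$.}

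\section{Specializations and rational points}\label{sec:points}

In this section and the next, $\lambda\in K[x,t]$ has degree $n$ in $x$, is
separable over $K(t)$, and has Galois group $S_n$ over $\Kb(t)$. Let $K'$ be
its splitting field over $K(t)$. Since $[K':K(t)]\le n!=[K'\Kb:\Kb(t)]$, the
extension $K'/K(t)$ also has group $S_n$, and $K$ is algebraically closed in
$K'$. The fixed field of a subgroup $H\subset S_n$ is thus the function field
of a smooth, projective, geometrically irreducible curve $X_H$ over $K$. We
write $g_H$ for its genus.

We discard the finitely many $\alpha\in K$ for which $\lambda(x,\alpha)$ is
not separable of degree $n$. For the others, let $G_\alpha\subset S_n$ be the
Galois group of $\lambda(x,\alpha)$ over $K$. It is well defined up to
conjugacy.

We quote two finiteness theorems. Let $X/K$ be a smooth, projective,
geometrically irreducible curve of genus $g$.
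\begin{itemize}
\item (Faltings \cite{faltings}) If $g\ge2$, then $X(K)$ is finite.
\item (Siegel; see \cite[\S D.9]{hs}) If $g\ge1$, if $f\in K(X)$ is
non-constant, and if $S$ is a finite set of places of $K$, then $f(P)$ is an
$S$-integer for only finitely many $P\in X(K)$.
\end{itemize}
Their consequence for specializations is standard; compare
\cite[\S9.2]{serre}.

\begin{prop}\label{prop:finite}
Let $H$ be a subgroup of $S_n$, and let $T_H$ be the set of $\alpha\in K$ for
which $G_\alpha$ is conjugate to $H$. If $g_H\ge2$, then $T_H$ is finite. If
$g_H\ge1$, then $T_H\cap R$ is finite for each finitely generated ring
$R\subset K$.
\end{prop}

\begin{proof}
Let $\alpha\in T_H$, and choose a place $\mathfrak P$ of $K'$ above
$t=\alpha$, with decomposition group $D$. Reduction modulo $\mathfrak P$ maps
the roots of $\lambda$ bijectively to those of $\lambda(x,\alpha)$. As $D$
surjects onto the Galois group of the residue extension, this bijection
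identifies $D$ with $G_\alpha$. After replacing $\mathfrak P$ by a conjugate,
we have $D=H$. The place below $\mathfrak P$ in the fixed field of $D$ has
residue field $K$, so $\alpha=t(P)$ for some $P\in X_H(K)$. Now apply the two
theorems above, noting that $R$ lies in a ring of $S$-integers.
\end{proof}

\section{A genus inequality}\label{sec:genus}

Fix a subgroup $H\subset S_n$ of index $N$. Let $V$ be the permutation
representation of $S_n$ over $\Q$ with basis $S_n/H$. For $\sigma\in S_n$ put
\[
\ind_H(\sigma)=N-\#\{\text{orbits of $\langle\sigma\rangle$ on $S_n/H$}\}
=\dim\,(1-\sigma)V.
\]
This number depends only on the conjugacy class of $\sigma$ in $S_n$.

For $P\in\PP^1(\Kb)$, let $\sigma_P\in S_n$ generate an inertia group above
$P$. The geometric points of $X_H$ above $P$ correspond to the orbits of
$\langle\sigma_P\rangle$ on $S_n/H$, and their ramification indices are the
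orbit lengths. The Riemann--Hurwitz formula therefore reads
\begin{equation}\label{rh}
2g_H=\sum_P\ind_H(\sigma_P)-(2N-2).
\end{equation}

The next lemma is a special case of Ree's inequality \cite{ree}. We include a
proof, following Scott \cite{scott}.

\begin{lem}\label{lem:ree}
If $a$ and $b$ generate $S_n$, then
$\ind_H(a)+\ind_H(b)+\ind_H(ab)\ge2N-2$.
\end{lem}

\begin{proof}
The left side is the dimension of $W=(1-a)V\oplus(1-b)V\oplus(1-ab)V$. Define
$\phi:V\to W$ and $\psi:W\to V$ by
\[
\phi(v)=\bigl((1-a)v,\,(1-b)v,\,(1-ab)v\bigr),
\qquad
\psi(u_1,u_2,u_3)=u_1+au_2-u_3.
\]
Then $\psi\phi=0$, so $\dim W\ge\rank\phi+\rank\psi$. The kernel of $\phi$ is
the line of $S_n$-invariant vectors, so $\rank\phi=N-1$. The image of $\psi$
contains $(1-a)V$ and $(1-ab)V$. Since $a$ and $ab$ generate $S_n$, which is
transitive on the basis, all basis vectors are congruent modulo this image.
Hence $\rank\psi\ge N-1$.
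\end{proof}

\begin{prop}\label{prop:genus}
Suppose that $P_1,P_2,P_3$ are distinct points whose inertia generators are
an $(n-1)$-cycle, a transposition and an $n$-cycle. Then for every subgroup
$H\subset S_n$,
\[
2g_H\ge\sum_{P\ne P_1,P_2,P_3}\ind_H(\sigma_P).
\]
\end{prop}

\begin{proof}
The permutations $a=(1,2,\dots,n-1)$ and $b=(n-1,n)$ generate $S_n$, because
the conjugates of $b$ by powers of $a$ are all the transpositions $(i,n)$.
Their product is an $n$-cycle. So $\sigma_{P_1},\sigma_{P_2},\sigma_{P_3}$
are individually conjugate to $a,b,ab$. By Lemma \ref{lem:ree}, they
contribute at least $2N-2$ to the sum in (\ref{rh}).
\end{proof}

\begin{remark}
The trinomial $x^n-x^{n-1}-t$ has exactly three branch points, with these
three inertia classes. The difference between the two sides in Proposition
\ref{prop:genus} is twice the genus of the curve $X_H$ belonging to the
trinomial. Thus the proposition just says that this genus is non-negative.
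\end{remark}

\section{The Laguerre family}\label{sec:laguerre}

Let $n\ge5$ and $L=L_n^{(t)}(x)$. By (\ref{lag}), the monic polynomial
$(-1)^nL$ is Eisenstein at $t+n$. In particular it is irreducible, and hence
separable, over $\Kb(t)$.

\subsection{Inertia groups}

\begin{lem}\label{lem:cycles}
For $2\le k\le n$, inertia above $t=-k$ is generated by a $k$-cycle.
Consequently $L$ has Galois group $S_n$ over $\Kb(t)$.
\end{lem}

\begin{proof}
Put $u=t+k$. By (\ref{lag}), $u$ divides $c_j$ exactly when $j<k$, and
$u^2\nmid c_0$. Hence $L_n^{(-k)}(x)=x^kh(x)$ with $h(0)\ne0$. The relations
$(j+1)(t+j+1)c_{j+1}+(n-j)c_j=0$ give Laguerre's differential equation
\[
xL''+(t+1-x)L'+nL=0,
\]
where derivatives are taken in $x$. It forces the roots of $h$ to be simple.
Indeed, for $t=-k$, at a non-zero root of multiplicity $m\ge2$ the first term
would vanish to order exactly $m-2$, and the others to order at least $m-1$.

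Hensel's lemma now gives a factorization
\[
(-1)^nL=E(x)\prod_{i=1}^{n-k}(x-\beta_i)
\]
over $\Kb[[u]]$, in which the $\beta_i$ are units and $E$ is monic with
$E\equiv x^k\pmod u$. Since $u^2\nmid c_0$, the factor $E$ is Eisenstein. The
inertia group is the Galois group of $L$ over $\Kb((u))$, and it is cyclic as
the characteristic is zero. It fixes each $\beta_i$ and is transitive on the
$k$ roots of $E$, so it is generated by a $k$-cycle.

The Galois group over $\Kb(t)$ thus contains an $n$-cycle and an
$(n-1)$-cycle, which makes it doubly transitive. It contains one
transposition, and therefore all of them.
\end{proof}

The substitution in the next proof is the classical one by which Laguerre
polynomials degenerate to Hermite polynomials.

\begin{lem}\label{lem:infinity}
Inertia above $t=\infty$ is non-trivial.
\end{lem}

\begin{proof}
Extend the valuation $v$ at infinity, with $v(t)=-1$, to an algebraic closure
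of $\Kb(t)$. Put $s=t+n$ and $w=s^{-1/2}$, so that $v(w)=1/2$. Writing
$[z^n]$ for the coefficient of $z^n$, we can restate (\ref{lag}) as
$L=n!\,[z^n]\,e^{-xz}(1+z)^s$. Substitute $x=s-y/w$ and replace $z$ by $wz$.
This gives
\[
w^nL_n^{(t)}(s-y/w)
=n!\,[z^n]\exp\Bigl(yz-\frac{z^2}2+\frac{wz^3}3-\frac{w^2z^4}4+\cdots\Bigr)
=y^n-\binom n2y^{n-2}+\cdots,
\]
a monic polynomial in $y$ with coefficients in $\Q[w]$. Its roots all have
$v(y)\ge0$. They cannot all have $v(y)>0$, because the coefficient of
$y^{n-2}$ is a unit. A root with $v(y)=0$ yields a root $x$ of $L$ with
$v(s-x)=-1/2$. So the splitting field of $L$ is ramified above infinity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:cycles}, sections \ref{sec:points} and \ref{sec:genus}
apply to $\lambda=L$. Take $P_1,P_2,P_3$ to be $1-n,\,-2,\,-n$ in Proposition
\ref{prop:genus}. For every subgroup $H\subset S_n$ we obtain
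\begin{equation}\label{key}
2g_H\ \ge\ \ind_H(\sigma_\infty)+\sum_{k=3}^{n-2}\ind_H(\sigma_{-k}),
\end{equation}
where $\sigma_{-k}$ is a $k$-cycle. The term $k=3$ is present because
$n\ge5$.

Suppose first that $H\not\supset A_n$. Every non-trivial normal subgroup of
$S_n$ contains $A_n$, so $S_n$ acts faithfully on $S_n/H$. Hence
$\sigma_{-3}$ has an orbit of length $3$, and $\ind_H(\sigma_{-3})\ge2$.
Likewise $\ind_H(\sigma_\infty)\ge1$ by Lemma \ref{lem:infinity}. Thus
$2g_H\ge3$, that is, $g_H\ge2$. There are finitely many subgroups $H$, so
Proposition \ref{prop:finite} shows that $G_\alpha\supset A_n$ for all but
finitely many $\alpha\in K$. For these $\alpha$ the group $G_\alpha$ is
transitive, so $L_n^{(\alpha)}(x)$ is irreducible over $K$.

Now let $H=A_n$. Each even $k$ contributes $1$ to the sum in (\ref{key}),
since a $k$-cycle is then odd. If $n\ge10$, the terms $k=4,6,8$ give
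$g_H\ge2$. If $n\ge6$, the term $k=4$ gives $g_H\ge1$. By Proposition
\ref{prop:finite}, we have $G_\alpha=A_n$ for only finitely many
$\alpha\in K$ in the first case, and for only finitely many $\alpha\in R$ in
the second. This proves (a) and (b). \qed

\section{Simply branched covers}\label{sec:simple}

Hajir and Wong also consider covers all of whose non-trivial inertia groups
are generated by transpositions. They prove the following statement for
$n\ge7$ \cite[Theorem 4(c)]{hw}, and their closing remark asks about $n=5$
and $n=6$. Those two cases could be deduced from Proposition
\ref{prop:finite} and the genus bound of M\"uller presented in
\cite[\S7]{hw}, which depends on a classification theorem of Liebeck and
Saxl. The method of section \ref{sec:genus} handles all degrees directly.

\begin{thm}\label{thm:simple}
Let $\lambda\in K[x,t]$ be absolutely irreducible of degree $n\ge2$ in $x$,
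defining a curve of geometric genus $g\ge2$. Suppose that each non-trivial
inertia group is generated by a transposition. Then $\lambda(x,\alpha)$ has
Galois group $S_n$ over $K$ for all but finitely many $\alpha\in K$.
\end{thm}

\begin{proof}
The Galois group over $\Kb(t)$ is transitive and is generated by its inertia
groups, hence by transpositions. So it is $S_n$. By Riemann--Hurwitz there
are $2g+2n-2$ branch points.

Let $H$ be a subgroup of index $N>1$, and let $m$ be the common value of
$\ind_H$ on transpositions. The $n-1$ transpositions $\tau_i=(i,n)$ generate
$S_n$. As in the proof of Lemma \ref{lem:ree}, the space $\sum_i(1-\tau_i)V$
therefore has dimension at least $N-1$. Hence $(n-1)m\ge N-1$, and in
particular $m\ge1$. By (\ref{rh}),
\[
2g_H=(2g+2n-2)m-(2N-2)\ge2gm\ge4.
\]
Proposition \ref{prop:finite} completes the proof.
\end{proof}

\end{document}
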